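\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\wh}{\widehat}
\newcommand{\Leta}{{}^L\eta}
\DeclareMathOperator{\Groth}{Groth}
\DeclareMathOperator{\Mant}{Mant}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Trans}{Trans}
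\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Ig}{\mathrm{Ig}}

\title[A short proof of the averaging formula]{A short proof of the averaging formula for PEL-type Rapoport--Zink spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bertoloni Meli's conditional averaging formula for the cohomology of PEL-type Rapoport--Zink spaces. We count points on Shimura varieties only at primes of degree one, and we use test functions with regular support at an auxiliary prime. A single stabilization, involving only regular elements and untwisted endoscopy, then serves for both Shimura and Igusa varieties. A lemma on Newton cocharacters replaces the combinatorics of endoscopic data for Levi subgroups.
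\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of our knowledge of the cohomology of Rapoport--Zink spaces comes from their role in the geometry of Shimura varieties. Harris and Taylor (\cite{HT01}) exploited this for the Lubin--Tate tower, and Fargues (\cite{Far04}) and Shin (\cite{Shi12}) for spaces of EL-type. Shin found that the answer takes a simple form after summing over the Kottwitz set. Bertoloni Meli (\cite{BM21}) extended this ``averaging formula'', conditionally, to spaces of PEL-type, where there is one formula for each endoscopic datum. With Nguyen (\cite{BMN21}), he verified the conditions for supercuspidal parameters of odd unramified unitary similitude groups and deduced the Kottwitz conjecture for them. In this paper we give a short proof of Bertoloni Meli's theorem.

To state it, let $(\bG,X)$ be a Shimura datum of PEL-type, unramified at $p$, with Hodge cocharacter $\mu$ and dimension $d=\langle 2\rho_G,\mu\rangle$. Put $F=\Q_p$ and $G=\bG_F$, and let $E$ be the completion of the reflex field $\bE$ at a place $\mf p$ over $p$. Each $b\in\mathbf B(G,-\mu)$ gives a group $J_b$, a Rapoport--Zink tower $(\mathbb M_{b,K})_K$, and a map $\Mant_b:\Groth(J_b(F))\to\Groth(G(F)\times W_E)$,
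\[
\Mant_b(\rho)=\sum_{i,j}(-1)^{i+j}\varinjlim_K\Ext^j_{J_b(F)}\bigl(H^i_c(\mathbb M_{b,K},\overline\Q_\ell),\rho\bigr)(-d).
\]
An endoscopic datum $(H,s,\Leta)$ of $G$ gives a map $\Red_b$ from stable virtual representations of $H(F)$ to $\Groth(J_b(F))$; see Definition \ref{red}. We identify $s$ with $\eta(s)$. If $\psi$ is an Arthur parameter of $G$ centralized by $s$, put
\begin{equation}\label{V}
V(\psi,s)=\sum_\rho\frac{\tr(s\mid V_\rho)}{\dim\rho}\,\bigl[\rho\otimes|\cdot|^{-d/2}\bigr]\in\Groth(W_E),
\end{equation}
where $\bigoplus_\rho V_\rho$ is the isotypic decomposition of $r_{-\mu}\circ\psi$. Write $s_\psi$ for the image under $\psi$ of the element $-1$ of the Arthur $SL_2$.

\begin{theorem}[{\cite[Theorem 1.1]{BM21}}]\label{main}
Let $\psi^H$ be an Arthur parameter of $H$ and let $\psi=\Leta\circ\psi^H$. Under Assumptions \ref{group}, \ref{packets}, \ref{stf}, \ref{galois} and \ref{lifting},
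\begin{equation}\label{formula}
\sum_{b\in\mathbf B(G,-\mu)}\Mant_b\bigl(\Red_b(S\Theta_{\psi^H})\bigr)=\sum_{\pi\in\Pi_\psi}\langle\pi,ss_\psi\rangle\,\pi\boxtimes V(\psi,s).
\end{equation}
\end{theorem}

The formula is printed in \cite{BM21} with $\langle\pi,s\rangle$, which is the same when $\psi$ is trivial on the Arthur $SL_2$. In general $s_\psi$ is needed, as one sees by taking $\mu$ central, $H=G$ and $s=1$. It is present in the derivation in \cite[\S6.3]{BM21} until the last simplification.

The global strategy is that of \cite{Shi12} and \cite{BM21}. So are the geometric inputs, namely Mantovan's formula and the point counts of Kottwitz and Shin, which we quote in unstabilized form. Four changes shorten the path from there to \eqref{formula}.

\begin{enumerate}
\item We index the terms of $\Red_b$ by cocharacters of $H$, and compare orbital integrals one element of $J_b(F)$ at a time. Lemma \ref{bijection} then replaces the theory of embedded endoscopic data, with its double cosets and automorphism counts (\cite[\S2]{BM21}).
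\item Primes of degree one suffice for the Chebotarev theorem. At such a prime, Kottwitz's test function is an ordinary transfer multiplied by a character. Twisted transfer factors and the twisted fundamental lemma are not needed.
\item Our test functions have regular support at an auxiliary prime, so every centralizer is a torus and no transfer factors at singular elements occur. We remove this restriction only at the end, where it concerns a finite sum of characters.
\item We apply Mantovan's formula while the sums are still indexed by parameters of endoscopic groups. Neither cohomology has to be destabilized; we regroup only the final relation.
\end{enumerate}

Regular support is an old device from the simple trace formula, and the restriction to degree one is a familiar way to use Chebotarev. The function in Proposition \ref{local} is Shin's (\cite[\S\S3, 6]{Shi10}), whose construction has its origin in \cite{HT01}; our contribution there is the short verification. Shin's stabilization has since been carried out in much greater generality in \cite{BMS22}. Local methods give related results: special cases of the averaging formula for toral parameters (\cite{Ham22}), and a form of the Kottwitz conjecture without the Weil group action (\cite{HKW22}). We do not use these works.

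\subsection*{Outline of the paper}
Section 2 defines $\Red_b$ and proves the one local identity that we need. Section 3 fixes the formalism of parameters and proves the stabilization lemma. Sections 4 and 5 apply that lemma to Shimura and Igusa varieties, and Section 6 compares the results.

\subsection*{Discussion of assumptions}
Like the original, Theorem \ref{main} is conditional. Assumption \ref{group} comes from \cite[Assumptions 4.1, 4.3, 5.1]{BM21}. Assumptions \ref{packets} and \ref{stf} consist of the formalism of \cite[\S3.2]{BM21}, without the multiplicity formula, and of \cite[Assumptions 4.8, 4.9]{BM21}. Assumption \ref{lifting} is a precise form of \cite[Assumptions 6.2, 6.3]{BM21}, as they are used there.

We have written out some things that \cite{BM21} uses without listing them. These are the Satake parameters and naturality of the packets, the local finiteness of the spectral sums, and the $\ell$-adic representations of Assumption \ref{galois}. The existence of the Langlands group is assumed in \cite{BM21}; we use its defining property once, in Lemma \ref{finite}.

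\section{Endoscopic preliminaries}

\begin{assumption}\label{group}
The group $\bG$ is connected, is anisotropic modulo center, has simply connected derived group, and satisfies the Hasse principle. It is given as an extended pure inner twist of a quasisplit group with a Whittaker datum. Its maximal $\Q$-split central torus $A_\bG$ is also its maximal $\R$-split central torus.
\end{assumption}

We use the following conventions.
\begin{itemize}
\item We fix $\ell\ne p$ and $\overline\Q_\ell\cong\C$. Uniformizers correspond to geometric Frobenius elements. We put $Z=Z(\wh G)$ and write $\Gamma$ for the absolute Galois group of the field at hand.
\item \emph{Regular} means strongly regular semisimple. Global measures are Tamagawa measures, and measures on related tori correspond.
\item A sum of virtual representations is \emph{locally finite} if, for each compact open subgroup, only finitely many terms have a constituent with a nonzero fixed vector. We write $\Groth$ for the space of locally finite complex combinations of irreducible admissible representations. Its elements are determined by their traces.
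\item If $\Pi\in\Groth(G_1\times G_2)$ and $f$ is a test function on $G_1$, then $\Pi(f)\in\Groth(G_2)$ denotes the partial trace. Adelic test functions are pure tensors.
\end{itemize}

\subsection{Transfer factors}
In an endoscopic datum $(H,s,\Leta)$, local or global, we always take $s\in Z(\wh H)^\Gamma$. By Assumption \ref{group}, every isomorphism class in the usual sense has such a representative. An element $\gamma_H$ of $H$ is \emph{related} to a regular element $\gamma$ with centralizer $T$ if an admissible isomorphism from a maximal torus of $H$ to $T$ carries $\gamma_H$ to $\gamma$. This isomorphism is unique, hence rational. It carries $s$ to an element of $\wh T^\Gamma$, again denoted $s$.

The Whittaker datum and the inner twist normalize the transfer factor $\Delta_v$ at each place $v$ (\cite[\S4.3]{KT18}). For stably conjugate $\gamma,\gamma'$, and for a related pair $\gamma_H,\gamma_0$ over $\Q$, we have
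\begin{equation}\label{delta}
\Delta_v(\gamma_H,\gamma')=\langle\inv(\gamma,\gamma'),s\rangle\Delta_v(\gamma_H,\gamma),\qquad\prod_v\Delta_v(\gamma_H,\gamma_0)=1.
\end{equation}
Replacing $s$ by $zs$, with $z\in Z^{\Gamma_v}$, multiplies $\Delta_v$ by $\chi_v(z)$, where $\chi_v$ is the Kottwitz invariant of the twist at $v$. The product of the $\chi_v$ is trivial on $Z^\Gamma$. We write $\Trans$ for the map dual to transfer of functions. It carries stable virtual characters to virtual characters (\cite{Art96}).

\begin{remark}
The sign in \eqref{delta} is that of \cite{Kot90}; the opposite sign amounts to replacing $s$ by $s^{-1}$. Although \cite[\S4.1]{BM21} displays an inverse, ours is the sign that gives the central characters used in \cite[\S\S3.2, 6.3]{BM21}. It is also the one for which \eqref{formula} holds for tori.
\end{remark}

\subsection{Endoscopic data and Newton cocharacters}
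For the rest of this section we work over $F$, with a fixed datum $(H,s,\Leta)$. Let $L$ be the completed maximal unramified extension of $F$, with Frobenius $\sigma$. Fix Borel pairs of $G$ and $H$ over $F$, with tori $T_G$ and $T_H$. Represent $b$ by an element of $G(L)$ whose Newton cocharacter $\nu_b$ is a dominant element of $X_*(T_G)_\Q^\Gamma$. Let $M$ be the centralizer of $\nu_b$. Then $b\in M(L)$, and $J_b(F)\subset M(L)$ is the $\sigma$-centralizer of $b$.

Let $\mc N_b$ be the finite set of dominant $\nu\in X_*(T_H)_\Q^\Gamma$ that some admissible isomorphism $T_H\to T_G$ over $\overline F$ carries to $\nu_b$. For $\nu\in\mc N_b$, let $H_\nu$ be its centralizer in $H$. The admissible isomorphisms carrying $\nu$ to $\nu_b$ form one orbit under the Weyl group of $M$. This orbit is $\Gamma$-stable because $\nu$ and $\nu_b$ are $\Gamma$-fixed. Hence the corresponding conjugate $\Leta_\nu$ of $\Leta$ maps ${}^LH_\nu$ into ${}^LM$, and $(H_\nu,s,\Leta_\nu)$ is an endoscopic datum of $M$ and of $J_b$. Its admissible isomorphisms are those admissible isomorphisms for $(H,G)$ that carry $\nu$ to $\nu_b$. We call elements related for this datum \emph{$\nu$-related}.

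Let $\delta\in J_b(F)$ be regular in $G$. Since $M$ is quasisplit, $\delta$ is $M(L)$-conjugate to some $\gamma\in M(F)$. An element is related, or $\nu$-related, to $\delta$ if it is so to $\gamma$.

\begin{lemma}\label{bijection}
Suppose that $\gamma_H\in H(F)$ is related to $\delta$. Then there is exactly one pair $(\nu,\gamma')$ such that $\nu\in\mc N_b$ and $\gamma'$ is a stable class of $H_\nu(F)$ that is $\nu$-related to $\delta$ and stably conjugate in $H$ to $\gamma_H$.
\end{lemma}

\begin{proof}
Let $j$ be the admissible isomorphism with $j(\gamma_H)=\gamma$. Then $\nu=j^{-1}(\nu_b)$ is defined over $F$. After conjugating $\gamma_H$ in $H(F)$, it is a dominant cocharacter of $T_H$, and $(\nu,\gamma_H)$ is a pair as required.

Let $(\nu_1,\gamma_1)$ and $(\nu_2,\gamma_2)$ be two such pairs, with admissible isomorphisms $j_1,j_2$, and write $\gamma_2=h\gamma_1h^{-1}$ with $h\in H(\overline F)$. Uniqueness gives $j_2\circ\Int(h)=j_1$, so $h$ conjugates $\nu_1$ to $\nu_2$. Both are dominant, so $\nu_1=\nu_2$ and $h\in H_{\nu_1}(\overline F)$.
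\end{proof}

Suppose $\delta=c\gamma c^{-1}$ with $c\in G(L)$ and $\gamma\in G(F)$, and let $T$ be the centralizer of $\gamma$. Then $c^{-1}b\sigma(c)$ lies in $T(L)$, and so has a class in $\mathbf B(T)=X^*(\wh T^\Gamma)$. Put
\begin{equation}\label{deltab}
\Delta_b(\gamma_H,\delta)=\langle c^{-1}b\sigma(c),s\rangle\,\Delta_p(\gamma_H,\gamma),
\end{equation}
with value $0$ on unrelated pairs. By \eqref{delta}, this does not depend on $\gamma$. The same formula for $(H_\nu,M)$, with $\gamma\in M(F)$ and $c\in M(L)$, defines the normalized transfer factor $\Delta_\nu$ between $H_\nu$ and $J_b$ (compare \cite[Lemma A.1.1]{HKW22}).

The cocharacter $\nu$ grades the Lie algebra $\mf h$ of $H$. Call $h\in H_\nu(F)$ \emph{acceptable} if all eigenvalues of $\Ad h$ on $\mf h_{>0}$ have absolute value less than $1$. This is an open and closed condition, invariant under stable conjugacy. Put $\omega_\nu(h)=|\det(\Ad h\mid\mf h_{<0})|^{1/2}$. For acceptable $h$,
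\begin{equation}\label{disc}
|\det(1-\Ad h\mid\mf h/\mf h_0)|=\omega_\nu(h)^2\ne0.
\end{equation}
Using $\nu_b$ and the Lie algebra of $G$, define acceptable elements of $J_b(F)$ and a character $\omega_b$ of $J_b(F)$ in the same way. Since the roots of $H$ are among those of $G$, an element $\nu$-related to an acceptable element is acceptable.

The next lemma is the standard descent of transfer factors to a Levi subgroup; see \cite[Lemma 1.1.4]{KMSW14}.

\begin{lemma}\label{descent}
If $\delta$ is acceptable and $\gamma'$ is $\nu$-related to $\delta$, then
\[
\omega_b(\delta)\Delta_\nu(\gamma',\delta)=\omega_\nu(\gamma')\Delta_b(\gamma',\delta).
\]
\end{lemma}

\begin{proof}
Compute both sides with the same $\gamma\in M(F)$. The pairings with $b$ and with the inner twist agree. So do the $\epsilon$-factors, which depend only on $T_G$ and $T_H$. For a root $\alpha$ of $T$ outside $M$, the sign of $\langle\alpha,\nu_b\rangle$ is $\Gamma$-invariant. We may therefore use this sign to order these roots, take it as the $a$-datum $a_\alpha$, and take the $\chi$-datum at $\alpha$ to be trivial. These roots then contribute nothing to the terms $\Delta_I,\Delta_{II},\Delta_{III}$ of \cite{LS87}. The terms $\Delta_{IV}$ have the stated ratio by \eqref{disc} and its analogue for $G$.
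\end{proof}

\subsection{The reduction map}
Let $\Jac_\nu$ be the normalized Jacquet functor for the parabolic subgroup with Lie algebra $\mf h_{\ge0}$. It is the unnormalized functor twisted by $\omega_\nu$, and it preserves stability (\cite{Hir04}).

\begin{definition}\label{red}
For a stable virtual character $\Theta$ of $H(F)$ of finite length, put
\[
\Red_b(\Theta)=\omega_b\otimes\sum_{\nu\in\mc N_b}\Trans^{H_\nu}_{J_b}(\Jac_\nu\Theta).
\]
\end{definition}

\begin{remark}
This is the map of \cite[Definition 5.6]{BM21}. The sum there runs over conjugates $\eta'$ of $\eta$ that restrict to an endoscopic datum $(H',s,\eta')$ of $M$, where $H'$ is a Levi subgroup of $H$. These are taken up to $\wh M$-conjugacy and inner automorphisms of $H$. Such a datum pulls $\nu_b$ back to an $F$-rational cocharacter with centralizer $H'$. The dominant conjugate $\nu$ of this cocharacter depends only on the class of the datum, and that class contains $(H_\nu,s,\eta_\nu)$. So the classes correspond to the elements of $\mc N_b$. Those sharing no maximal torus with $J_b$ are omitted in \cite{BM21}, and contribute $0$ here.
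\end{remark}

\begin{proposition}\label{local}
Let $\varphi\in C_c^\infty(J_b(F))$ be supported on acceptable elements. There is a function $g\in C_c^\infty(H(F))$ such that
\begin{enumerate}
\item $\Theta(g)=\Red_b(\Theta)(\varphi)$ for every $\Theta$ as in Definition \ref{red};
\item $SO_{\gamma_H}(g)=\sum_\delta\Delta_b(\gamma_H,\delta)O_\delta(\varphi)$ for every $G$-regular $\gamma_H\in H(F)$, where $\delta$ runs over conjugacy classes in $J_b(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi_\nu$ be a transfer of $\omega_b\varphi$ to $H_\nu(F)$. Multiplying it by the characteristic function of the acceptable set $U_\nu$, we may suppose that it is supported there. By \eqref{disc}, the map $H(F)\times U_\nu\to H(F)$, $(y,h)\mapsto yhy^{-1}$, is submersive. Choose $\beta\in C_c^\infty(H(F))$ of integral $1$ and integrate $\beta\otimes\omega_\nu\varphi_\nu$ along the fibers (\cite[Theorem 11]{HC70}). We get $g_\nu\in C_c^\infty(H(F))$ with
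\begin{equation}\label{push}
\int_{H(F)}g_\nu\,\Theta=\int_{H_\nu(F)}\varphi_\nu\,\omega_\nu\,\Theta
\end{equation}
for every locally integrable class function $\Theta$ on $H(F)$. Put $g=\sum_\nu g_\nu$.

Suppose $\Theta$ is a stable virtual character. By Casselman's theorem (\cite[Theorem 5.2]{Cas77}, applied to $H$ and to $H_\nu$), the character of $\Jac_\nu\Theta$ equals $\omega_\nu\Theta$ on the regular elements of $U_\nu$. So $\Theta(g_\nu)=(\Jac_\nu\Theta)(\varphi_\nu)$, which gives (1).

Next let $\Theta$ range over the locally constant, compactly supported functions on the space of $G$-regular stable classes of $H(F)$. Apply the Weyl integration formula to both sides of \eqref{push}. On $U_\nu$ the two Weyl discriminants differ by $\omega_\nu^2$, so
\[
SO_{\gamma_H}(g_\nu)=\sum_{\gamma'}\omega_\nu(\gamma')^{-1}SO_{\gamma'}(\varphi_\nu)
=\sum_{\gamma'}\sum_\delta\frac{\omega_b(\delta)}{\omega_\nu(\gamma')}\,\Delta_\nu(\gamma',\delta)\,O_\delta(\varphi).
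\]
Here $\gamma'$ runs over the stable classes of $H_\nu(F)$ that are stably conjugate in $H$ to $\gamma_H$. Sum over $\nu$, and consider the coefficient of $O_\delta(\varphi)$ for an acceptable $\delta$. It is $0$ unless $\delta$ is related to $\gamma_H$. In that case it has exactly one nonzero term by Lemma \ref{bijection}, and this term is $\Delta_b(\gamma_H,\delta)$ by Lemma \ref{descent}.
\end{proof}

\section{Spectral preliminaries}

\subsection{Local parameters}
For an Arthur parameter $\psi$, let $C_\psi$ be the centralizer of its image in the dual group and let $\phi_\psi$ be the associated Langlands parameter. At a finite place, an element $w$ of the Weil group acts in a representation such as $r_{-\mu}\circ\psi$ with $\mathrm{diag}(|w|^{1/2},|w|^{-1/2})$ inserted in both $SL_2$ factors. Writing $V_\rho$ as the tensor product of $\rho$ with a multiplicity space, we see from \eqref{V} that
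\begin{equation}\label{Vtrace}
\tr(w\mid V(\psi,s))=|w|^{-d/2}\tr(s\cdot w\mid r_{-\mu}\circ\psi).
\end{equation}

\begin{assumption}\label{packets}
At each place $v$, the Arthur parameters $\psi$ of $\bG$ and of its endoscopic groups have finite packets $\Pi_\psi$, with pairings $\langle\pi,\cdot\rangle$ on $C_\psi$. We take the pairing to be $0$ for $\pi\notin\Pi_\psi$. They have the following properties.
\begin{enumerate}
\item The character $S\Theta_{\psi^H}=\sum_\pi\langle\pi,s_{\psi^H}\rangle\pi$ is stable, and is compatible with isomorphisms and twists by characters. If $\psi=\Leta\circ\psi^H$, then
\[
\Trans(S\Theta_{\psi^H})=e(\bG_v)\sum_{\pi\in\Pi_\psi}\langle\pi,ss_\psi\rangle\pi,
\]
where $e(\bG_v)$ is the Kottwitz sign.
\item For a given hyperspecial subgroup, $\Pi_\psi$ has a spherical member if and only if $\psi$ is unramified. This member is unique and has Satake parameter $\phi_\psi$.
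\end{enumerate}
\end{assumption}

\subsection{Global parameters}
Fix an irreducible algebraic representation $\xi$ of $\bG$, and a set $\mc E$ of representatives $(\bH,s,\Leta)$ for the isomorphism classes of elliptic endoscopic data of $\bG$. Put $\iota(\bG,\bH)=\tau(\bG)\tau(\bH)^{-1}|\Out(\bH,s,\eta)|^{-1}$.

Let $\gamma_0\in\bG(\R)$ be regular elliptic with centralizer $T$, and choose $h\in X$ factoring through $T$. For $t\in\wh T^{\Gamma_\infty}$ put
\[
\Omega_\infty(\gamma_0,t)=\langle\mu_h,t\rangle\,\tr\xi(\gamma_0)\,\vol\bigl(A_\bG(\R)^\circ\backslash T(\R)\bigr)^{-1}.
\]
Let $f_\infty^\bH$ be Kottwitz's combination of pseudocoefficients (\cite[\S7]{Kot90}), scaled to match $\Delta_\infty$. It satisfies
\begin{equation}\label{arch}
SO_{\gamma_H}(f^\bH_\infty)=\Delta_\infty(\gamma_H,\gamma_0)\,\Omega_\infty(\gamma_0,s)
\end{equation}
if $\gamma_H$ is related to such a $\gamma_0$. Its other $G$-regular stable orbital integrals vanish.

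Let $\mc P$ be the set of pairs $x=(\bH,\psi^\bH)$, where $\bH\in\mc E$ and $\psi^\bH$ is an equivalence class of discrete global Arthur parameters of $\bH$ whose character on $A_\bG(\R)^\circ$ is the one determined by $\xi$. Let $\mc S_{\psi^\bH}$ and $\epsilon_{\psi^\bH}$ be Arthur's finite group and sign character. For $x\in\mc P$ put
\begin{gather*}
\psi_x=\Leta\circ\psi^\bH,\qquad s_x=s,\qquad\Theta_{x,v}=S\Theta_{\psi^\bH_v},\qquad\Xi_{x,v}=\Trans(\Theta_{x,v}),\\
a(x)=\iota(\bG,\bH)\,|\mc S_{\psi^\bH}|^{-1}\,\epsilon_{\psi^\bH}(s_{\psi^\bH})\,\Theta_{x,\infty}(f^\bH_\infty).
\end{gather*}
We write $\Theta_x$ and $\Xi_x$ for the products over all finite places. A superscript $v$ omits the place $v$.

\begin{assumption}\label{stf}
The Langlands group $\mc L_\Q$ exists: its irreducible $n$-dimensional representations correspond to the cuspidal representations of $GL_n(\A)$, compatibly with localization. For $\bH\in\mc E$, the elliptic and discrete parts of the stable trace formula agree:
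\[
\iota(\bG,\bH)\,\tau(\bH)\sum_{\gamma_H}SO_{\gamma_H}(f^\bH f^\bH_\infty)=\sum_{x=(\bH,\psi^\bH)}a(x)\,\Theta_x(f^\bH).
\]
Here $\gamma_H$ runs over elliptic stable classes in $\bH(\Q)$, and the equality is needed only for the functions $f^\bH$ in the proof of Lemma \ref{stab}. The sums $\sum_xa(x)\Xi_x$ and $\sum_xa(x)\Xi_x^p\boxtimes\Red_b(\Theta_{x,p})$ are locally finite.
\end{assumption}

Call a parameter $\psi$ of $\bG$ \emph{cohomological} if $\psi_\infty$ is cohomological for $\xi$. Such a parameter is discrete. By the Hasse principle, equivalence of parameters of $\bG$ is $\wh G$-conjugacy, and $\mc S_\psi=C_\psi/Z^\Gamma$ for discrete $\psi$. The next two results are needed only to put our final relation in the form that Assumption \ref{lifting} refers to.

\begin{fact}[{\cite[\S9]{Kot90}, \cite[Lemma 7.1]{Art90}}]\label{coeff}
We have $\Theta_{x,\infty}(f^\bH_\infty)=0$ unless $\psi=\psi_x$ is cohomological. In that case $\epsilon_{\psi^\bH}(s_{\psi^\bH})=\epsilon_\psi(ss_\psi)$, and for any $\pi_\infty\in\Pi_{\psi_\infty}$,
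\[
\Theta_{x,\infty}(f^\bH_\infty)=(-1)^de(\bG_\infty)\,\lambda_{\pi_\infty}(ss_\psi)\,\langle\pi_\infty,ss_\psi\rangle .
\]
Here $\lambda_{\pi_\infty}$ is Kottwitz's character of $C_{\psi_\infty}$, which equals $\mu$ on $Z^{\Gamma_\infty}$.
\end{fact}

The following count is also due to Kottwitz (\cite[\S\S11--12]{Kot84b}).

\begin{lemma}\label{count}
Let $A(\psi,t)$ be a function of a discrete parameter $\psi$ of $\bG$ and an element $t\in\mc S_\psi$, invariant under $\wh G$ and supported on finitely many orbits. Extend it by $0$ to other parameters, and suppose that $A(\psi_x,s_x)$ depends only on $x\in\mc P$. Then
\[
\sum_{x\in\mc P}\frac{\iota(\bG,\bH)}{|\mc S_{\psi^\bH}|}\,A(\psi_x,s_x)=\sum_{[\psi]}\frac1{|\mc S_\psi|}\sum_{t\in\mc S_\psi}A(\psi,t).
\]
\end{lemma}

\begin{proof}
The right side sums $A$ over the orbits of $\wh G/Z^\Gamma$, each weighted by the inverse order of its stabilizer. A pair $(\psi,t)$ determines an elliptic endoscopic datum, with $\wh H=Z_{\wh G}(t)^\circ$ and $L$-group $\wh H\cdot\mathrm{im}\,\psi$. The stabilizer of this datum in $\wh G$ contains $\wh H$ with index $|\Out(\bH,s,\eta)|$. So the right side is also a sum over $\bH\in\mc E$ and over $\wh H$-conjugacy classes of parameters $\psi^\bH$, with weights $|\Out(\bH,s,\eta)|^{-1}|C_{\psi^\bH}/Z^\Gamma|^{-1}$.

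The group $\ker^1(\Q,Z(\wh H))$, say of order $k$, acts transitively on the conjugacy classes in an equivalence class. By the definition of $\mc S_{\psi^\bH}$, the stabilizers have order $|\mc S_{\psi^\bH}|/|C_{\psi^\bH}/Z(\wh H)^\Gamma|$. The total weight of $x$ is therefore
\[
\frac{k}{|\Out(\bH,s,\eta)|\,[Z(\wh H)^\Gamma:Z^\Gamma]\,|\mc S_{\psi^\bH}|}.
\]
This equals $\iota(\bG,\bH)/|\mc S_{\psi^\bH}|$, because $\bH$ is elliptic, $\tau(\bH)=|\pi_0(Z(\wh H)^\Gamma)|/k$ and $\tau(\bG)=|\pi_0(Z^\Gamma)|$.
\end{proof}

\subsection{Stabilization of regular terms}
For a prime $u$, call an adelic test function \emph{$u$-regular} if its component at $u$ is supported on regular elements. Let $v\ne u$ be a prime at which $\bG$ is quasisplit, and let $f^v$ be a $u$-regular function on $\bG(\A_f^v)$. Both point counts below have the shape
\begin{equation}\label{N}
N(f^v,\Omega)=\tau(\bG)\sum_{\gamma_0}\ \sum_{t\in\wh T^\Gamma/Z^\Gamma}\Omega(\gamma_0,t)\,\Omega_\infty(\gamma_0,t)\sum_\gamma\langle\inv(\gamma_0,\gamma),t\rangle O_\gamma(f^v).
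\end{equation}
Here $\gamma_0$ runs over representatives of the regular $\R$-elliptic stable classes in $\bG(\Q)$, and $T$ is its centralizer. The element $\gamma$ runs over the conjugacy classes of $\bG(\A_f^v)$ in the stable class of $\gamma_0$. The factor $\Omega$ is the contribution of $v$; it satisfies $\Omega(\gamma_0,zt)=\mu(z)^{-1}\Omega(\gamma_0,t)$ for $z\in Z^\Gamma$. By the Hasse principle, $\wh T^\Gamma/Z^\Gamma$ is Kottwitz's finite group $\mf K(T/\Q)$. In the point counts, the sum over $t$ merely imposes the vanishing of the Kottwitz invariant.

\begin{lemma}\label{stab}
Suppose given, for each $\bH\in\mc E$, a function $g^\bH\in C_c^\infty(\bH(\Q_v))$ such that $SO_{\gamma_H}(g^\bH)=\Delta_v(\gamma_H,\gamma_0)\,\Omega(\gamma_0,s)$ whenever $\gamma_H\in\bH(\Q)$ is related to $\gamma_0$. Then
\[
N(f^v,\Omega)=\sum_{x\in\mc P}a(x)\,\Xi_x^v(f^v)\,\Theta_{x,v}(g^\bH).
\]
\end{lemma}

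\begin{proof}
Choose transfers $f^{\bH,v}$ of $f^v$ (\cite{Wal97}, \cite{Ngo10}), with $G$-regular support at $u$. A spherical function has transfer $0$ to a ramified endoscopic group (\cite[Proposition 7.5]{Kot86}), so we may take $f^{\bH,v}=0$ for all but finitely many $\bH$. Put $f^\bH=f^{\bH,v}g^\bH$.

Suppose $\gamma_H\in\bH(\Q)$ and $SO_{\gamma_H}(f^\bH f_\infty^\bH)\ne0$. Then $\gamma_H$ is $G$-regular and is related at every place to an element of $\bG$, elliptic at $\infty$. Hence it is related to some $\gamma_0$ in \eqref{N} (\cite[p.~188]{Kot90}). For any $\gamma_H$ related to $\gamma_0$, equations \eqref{delta} and \eqref{arch} show that $SO_{\gamma_H}(f^\bH f_\infty^\bH)$ is the summand of \eqref{N} indexed by $(\gamma_0,s)$. By \cite[Lemma 9.7]{Kot86}, each index $(\gamma_0,t)$ arises from exactly one $\bH\in\mc E$ and exactly $|\Out(\bH,s,\eta)|$ stable classes $\gamma_H$. Therefore
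\[
N(f^v,\Omega)=\sum_{\bH\in\mc E}\iota(\bG,\bH)\,\tau(\bH)\sum_{\gamma_H}SO_{\gamma_H}(f^\bH f^\bH_\infty).
\]
Now apply Assumption \ref{stf}.
\end{proof}

\section{Shimura varieties at primes of degree one}

Let $[\Sh]\in\Groth(\bG(\A_f)\times\Gamma_\bE)$ be the alternating sum of the cohomology of the Shimura tower, with coefficients in the local system attached to $\xi$. Let $q\ne\ell$ be a prime at which the PEL datum is unramified, with hyperspecial subgroup $K_q$ of volume $1$. Let $\mf q$ be a place of $\bE$ with $\bE_{\mf q}=\Q_q$, and let $\Phi_{\mf q}$ be a geometric Frobenius element. The place $\mf q$ lets us regard $\mu$ as a cocharacter over $\Q_q$. Write $\phi_{\mf q}$ for the characteristic function of $K_q\mu(q^{-1})K_q$. Since the residue field is $\mathbb F_q$, the twisted orbital integrals in Kottwitz's count are ordinary ones, and the count reads as follows.

\begin{theorem}[{Kottwitz, \cite[\S19]{Kot92}, \cite[(4.2)]{Kot90}}]\label{kottwitz}
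If $f=f^q1_{K_q}$ is $u$-regular, with $u\neq q$, then $\tr(f\times\Phi_{\mf q}\mid[\Sh])=N(f^q,\Omega_{\mf q})$, where
\[
\Omega_{\mf q}(\gamma_0,t)=\sum_\delta\langle c^{-1}\delta\sigma(c),t\rangle\,O_\delta(\phi_{\mf q}).
\]
The sum is over the conjugacy classes of elements $\delta=c\gamma_0c^{-1}$ of $\bG(\Q_q)$, with $c\in\bG(\breve\Q_q)$, and $\sigma$ is the Frobenius of $\breve\Q_q$.
\end{theorem}

The representations in the next assumption are those denoted $V(\psi,\nu)_\lambda$ in \cite{BM21}, following \cite{Kot90}.

\begin{assumption}\label{galois}
Let $\psi$ be a cohomological parameter of $\bG$ and let $s\in C_\psi$. Each eigenspace of $s$ in $(r_{-\mu}\circ\phi_\psi)\otimes|\cdot|^{-d/2}$ has an $\ell$-adic realization. By this we mean a continuous representation of $\Gamma_\bE$ that has the same semisimplification on the local Weil group, at $\mf p$ and at almost all other places.
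\end{assumption}

\begin{proposition}\label{shimura}
Let $u\ne p$, and let $f^p$ be a $u$-regular function on $\bG(\A_f^p)$. Then, in $\Groth(G(F)\times W_E)$,
\[
[\Sh](f^p)=\sum_{x\in\mc P}a(x)\,\Xi_x^p(f^p)\ \Xi_{x,p}\boxtimes V(\psi_{x,p},s_x).
\]
\end{proposition}

\begin{proof}
Fix $f_p\in C_c^\infty(G(F))$ and put $f=f^pf_p$. If $a(x)\ne0$, let $V_x$ be the sum of the $\ell$-adic realizations of the eigenspaces of $s_x$, each multiplied by its eigenvalue. By \eqref{Vtrace}, it restricts to $V(\psi_{x,p},s_x)$ on $W_E$. So it suffices to prove that
\begin{equation}\label{cheb}
\tr(f\times w\mid[\Sh])=\sum_xa(x)\,\Xi_x(f)\tr(w\mid V_x)\qquad(w\in\Gamma_\bE).
\end{equation}
The sum is finite, so both sides are continuous class functions of $w$. Places of degree one have density one. By the Chebotarev theorem we may therefore assume that $w=\Phi_{\mf q}$, with $\mf q$ as above and $q$ large. In particular $f_q=1_{K_q}$.

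For $\bH\in\mc E$, let $\phi_{\mf q}^\bH$ be a transfer of $\phi_{\mf q}$. Let $\theta_s$ be the character $h\mapsto\langle\kappa_\bH(h),s\rangle$ of $\bH(\Q_q)$, where $\kappa_\bH$ is the Kottwitz homomorphism. In Theorem \ref{kottwitz} we have
\[
c^{-1}\delta\sigma(c)=\gamma_0\cdot c^{-1}\sigma(c),
\]
and $c^{-1}\sigma(c)$ represents $\inv(\gamma_0,\delta)$. If $\gamma_H$ is related to $\gamma_0$, then by functoriality of $\kappa$ the class of $\gamma_0$ in $\mathbf B(T)$ pairs with $s$ to give $\theta_s(\gamma_H)$. Hence, by \eqref{delta},
\[
\Delta_q(\gamma_H,\gamma_0)\,\Omega_{\mf q}(\gamma_0,s)=\theta_s(\gamma_H)\sum_\delta\Delta_q(\gamma_H,\delta)O_\delta(\phi_{\mf q})=SO_{\gamma_H}(\theta_s\phi^\bH_{\mf q}).
\]
By Lemma \ref{stab}, the left side of \eqref{cheb} equals $\sum_xa(x)\,\Xi_x^q(f^q)\,\Theta_{x,q}(\theta_s\phi_{\mf q}^\bH)$. We compare this with the right side term by term.

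If $\bH$ is ramified at a prime where $f$ is spherical, possibly $q$ itself, then both terms vanish by \cite[Proposition 7.5]{Kot86}. The remaining data form a finite set independent of $q$. Since $q$ is large, these data and their transfer factors are unramified at $q$. By the fundamental lemma (\cite{Hal95}, \cite{Ngo10}), we may then transfer $f_q$ and $\phi_{\mf q}$ by the homomorphism of spherical Hecke algebras dual to $\Leta$.

As $\mu$ is minuscule, the Satake transform of $\phi_{\mf q}$ is $y\mapsto q^{d/2}\tr r_{-\mu}(y)$ (\cite[Theorem 2.1.3]{Kot84a}). Twisting a spherical representation by $\theta_s$ multiplies its Satake parameter by $s$. So Assumption \ref{packets}(2) gives
\[
\Theta_{x,q}(\theta_s\phi^\bH_{\mf q})=q^{d/2}\tr r_{-\mu}\bigl(s_x\phi_{\psi_x}(\Phi_{\mf q})\bigr)\,\Xi_{x,q}(f_q),
\]
both sides being $0$ if $\psi^\bH_q$ is ramified. For the finitely many $x$ with $a(x)\Xi_x(f)\ne0$, and $q$ large, the coefficient of $\Xi_{x,q}(f_q)$ here is $\tr(\Phi_{\mf q}\mid V_x)$. This proves \eqref{cheb}.
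\end{proof}

\section{Igusa varieties}

For $b\in\mathbf B(G,-\mu)$, let $[\Ig_b]\in\Groth(\bG(\A_f^p)\times J_b(F))$ be the alternating sum of the compactly supported cohomology of the Igusa tower, with coefficients given by $\xi$. Fix a sufficiently divisible integer $r>0$, and let $\zeta=(r\nu_b)(p)$, a central element of $J_b(F)$. For $\varphi\in C_c^\infty(J_b(F))$ put $\varphi_n(\delta)=\varphi(\zeta^{-n}\delta)$. For large $n$, this function is supported on acceptable elements.

\begin{theorem}[{Shin, \cite[Lemma 6.3, Theorem 13.1]{Shi09}}]\label{shin}
Let $u\neq p$, let $f^p$ be $u$-regular, and let $\varphi\in C_c^\infty(J_b(F))$. For all large $n$ we have $[\Ig_b](f^p\varphi_n)=N(f^p,\Omega_{b,n})$, where
\[
\Omega_{b,n}(\gamma_0,t)=\sum_\delta\langle c^{-1}b\sigma(c),t\rangle\,O_\delta(\varphi_n).
\]
The sum is over the conjugacy classes of elements $\delta=c\gamma_0c^{-1}$ of $J_b(F)$, with $c\in G(L)$.
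\end{theorem}

\begin{proposition}\label{igusa}
For $f^p$ as above we have, in $\Groth(J_b(F))$,
\[
[\Ig_b](f^p)=\sum_{x\in\mc P}a(x)\,\Xi_x^p(f^p)\Red_b(\Theta_{x,p}).
\]
\end{proposition}

\begin{proof}
Fix $\varphi$ and take $n$ large. For each $\bH\in\mc E$, Proposition \ref{local} attaches to $\varphi_n$ a function $g^\bH$ on $\bH(F)$. By part (2) of that proposition and \eqref{deltab}, these functions satisfy the hypothesis of Lemma \ref{stab} for $\Omega_{b,n}$. That lemma and part (1) show that the two sides have the same trace on $\varphi_n$.

We finish as in \cite[Lemma 6.4]{Shi09}. Let $\sum_\rho m_\rho\,\rho$ be the difference of the two sides. Its trace on $\varphi_n$ is the finite sum $\sum_\rho m_\rho\,\rho(\zeta)^n\tr\rho(\varphi)$, where the $\rho(\zeta)$ are nonzero scalars. Such a sum vanishes for all $n$ if it vanishes for large $n$. Take $n=0$.
\end{proof}

\section{Rapoport--Zink spaces}

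\subsection{Comparison of the two formulas}
Each $H^i_c(\mathbb M_{b,K},\overline\Q_\ell)$ is finitely generated over $J_b(F)$ (\cite[\S4.4]{Far04}), and so lies in finitely many Bernstein components. Hence $\Mant_b$ may be applied term by term to a locally finite sum, and the result is locally finite. Mantovan's formula (\cite[Theorem 22]{Man05}, \cite{Man11}) states that
\begin{equation}\label{mantovan}
[\Sh]=\sum_{b\in\mathbf B(G,-\mu)}\Mant_b([\Ig_b])\quad\text{in }\Groth(\bG(\A_f)\times W_E).
\end{equation}

Let $D(\psi,s)$ be the left side of \eqref{formula} minus the right side. Since $e(G)=1$,
\[
D(\psi,s)=\sum_b\Mant_b\bigl(\Red_b(S\Theta_{\psi^H})\bigr)-\Trans(S\Theta_{\psi^H})\boxtimes V(\psi,s).
\]
This depends only on the conjugacy class of $(\psi,s)$, and makes sense for every semisimple $s\in C_\psi$. Indeed, the pair determines $\wh H=Z_{\wh G}(s)^\circ$ and the image $\wh H\cdot\mathrm{im}\,\psi$ of $\Leta$. It therefore determines $(H,s,\Leta,\psi^H)$ up to isomorphism and up to twisting $\Leta$ by a cocycle in $Z(\wh H)$. Such a twist multiplies the transfer factors by a character of $H(F)$ and multiplies $S\Theta_{\psi^H}$ by the inverse character.

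Both $\kappa_G(b)$ and the central character of $r_{-\mu}$ equal $\mu^{-1}$ on $Z^{\Gamma_p}$. So \eqref{deltab} and \eqref{Vtrace} give
\begin{equation}\label{central}
D(\psi,zs)=\chi_p(z)\mu(z)^{-1}D(\psi,s)\qquad(z\in Z^{\Gamma_p}).
\end{equation}

Now consider the locally finite sum
\[
\mc D=\sum_{x\in\mc P}a(x)\,\Xi^p_x\boxtimes D(\psi_{x,p},s_x).
\]
Substituting Propositions \ref{shimura} and \ref{igusa} into \eqref{mantovan}, we obtain
\begin{equation}\label{relation}
\mc D(f^p)=0\quad\text{whenever $f^p$ is $u$-regular for some prime $u\ne p$.}
\end{equation}

\subsection{Proof of the averaging formula}
Let $\psi$ and $s$ be as in Theorem \ref{main}.

\begin{definition}\label{lift}
A \emph{lift} of $\psi$ consists of a representation $\xi$, a cohomological parameter $\dot\psi$ of $\bG$ with $\dot\psi_p=\psi$, and a representation $\pi^p$ of $\bG(\A_f^p)$ that lies in the packet of $\dot\psi$ and of no inequivalent cohomological parameter. Its \emph{coefficients} are
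\[
c(t)=\epsilon_{\dot\psi}(ts_\psi)\,\lambda_{\pi_\infty}(ts_\psi)\prod_{v\ne p}\langle\pi_v,ts_\psi\rangle\qquad(t\in C_{\dot\psi}),
\]
where $\pi_\infty$ is any member of $\Pi_{\dot\psi_\infty}$.
\end{definition}

These are the coefficients of \cite[\S6.3]{BM21}. They transform under $Z^\Gamma$ by $\chi_p^{-1}\mu$, so the sum below is well defined.

\begin{assumption}\label{lifting}
There are enough lifts of $\psi$ to isolate $s$, in the following sense. Let $\alpha$ be a class function on the semisimple elements of $C_\psi$ that transforms under $Z^{\Gamma_p}$ by $\chi_p\mu^{-1}$. If
\begin{equation}\label{lin}
\sum_{t\in\mc S_{\dot\psi}}c(t)\,\alpha(t)=0
\end{equation}
for every lift of $\psi$, then $\alpha(s)=0$.
\end{assumption}

The next lemma lets us remove the condition at $u$ from \eqref{relation}.

\begin{lemma}\label{finite}
Fix a lift, and a prime $u\ne p$ at which $\bG$ is split and $\dot\psi$ is unramified. Consider the global parameters $\psi'$ of $\bG$ such that $\pi_v\in\Pi_{\psi'_v}$ for almost all $v$. Their localizations $\psi'_u$ lie in finitely many conjugacy classes.
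\end{lemma}

\begin{proof}
Let $R$ be a faithful representation of a finite Galois form of ${}^L\bG$. By Assumption \ref{packets}(2), the semisimple representations $R\circ\phi_{\psi'}$ and $R\circ\phi_{\dot\psi}$ of $\mc L_\Q$ agree at almost all places. By strong multiplicity one for $GL_n$ (\cite[Theorem 4.4]{JS81}) they are isomorphic. Hence $\phi_{\psi'_u}$ is unramified, and is given by a semisimple element of $\wh G$ whose eigenvalues in $R$ are prescribed. A maximal torus contains only finitely many such elements. Finally, $\phi_{\psi'_u}$ determines $\psi'_u$ (\cite[Proposition 1.3.1]{Art84}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an irreducible representation of $G(F)\times W_E$. Write $\alpha(\psi',t)\in\C$ for its coefficient in $D(\psi',t)$, and
\[
\Pi=\sum_xa(x)\,\alpha(\psi_{x,p},s_x)\,\Xi_x^p\in\Groth(\bG(\A_f^p))
\]
for its coefficient in $\mc D$. We must show that $\alpha(\psi,s)=0$. By \eqref{central} and Assumption \ref{lifting}, it suffices to prove \eqref{lin} for the function $\alpha(\psi,\cdot)$ and an arbitrary lift $(\xi,\dot\psi,\pi^p)$.

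Choose $u$ as in Lemma \ref{finite}. Let $\Pi_u\in\Groth(\bG(\Q_u))$ be the coefficient of $\bigotimes_{v\ne p,u,\infty}\pi_v$ in $\Pi$. If $f_u$ has regular support, then all traces of $\Pi(f_u)\in\Groth(\bG(\A_f^{p,u}))$ vanish by \eqref{relation}. So $\Pi(f_u)=0$, and in particular $\Pi_u(f_u)=0$. By Assumption \ref{packets}(1) and Lemma \ref{finite}, the constituents of $\Pi_u$ lie in finitely many packets. Its character is therefore a locally integrable function (\cite{HC99}), and it vanishes on the regular set. Thus $\Pi_u=0$, and the coefficient of $\pi^p$ in $\Pi$ is $0$.

It remains to compute this coefficient. By Definition \ref{lift} and Fact \ref{coeff}, only those $x$ with $\psi_x$ conjugate to $\dot\psi$ contribute. Suppose that $(\psi_x,s_x)$ is conjugate to $(\dot\psi,t)$. We have $\prod_{v\ne p}e(\bG_v)=1$, so Assumption \ref{packets}(1) and Fact \ref{coeff} show that $x$ contributes
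\[
(-1)^d\,\frac{\iota(\bG,\bH)}{|\mc S_{\psi^\bH}|}\,c(t)\,\alpha(\psi,t).
\]
Apply Lemma \ref{count} to the function that equals $c(t)\alpha(\psi,t)$ on the orbit of $(\dot\psi,t)$, for each $t\in\mc S_{\dot\psi}$, and is $0$ elsewhere. The contributions add up to
\[
\frac{(-1)^d}{|\mc S_{\dot\psi}|}\sum_{t\in\mc S_{\dot\psi}}c(t)\,\alpha(\psi,t).
\]
This proves \eqref{lin}, and with it the theorem.
\end{proof}

\end{document}
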